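\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[left=35mm, right=35mm, top=30mm, bottom=30mm, includefoot]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}

\begin{document}

\title{Positive knots and the zeros of the Alexander polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification.} 57K14, 57K10, 20F36.}


\begin{abstract}
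We determine which complex numbers are zeros of Alexander polynomials of positive knots. An integer Laurent polynomial $f$ divides the Alexander polynomial of a positive knot if and only if $f(1)=\pm1$ and $f$ has no positive real zero. This is a converse to the positivity theorem of Van Buskirk and Cromwell, and it shows that the zeros are dense in the plane. The proof constructs a positive tangle which behaves like a negative crossing at a given algebraic number. We then turn to closed positive braids. We show that their zeros all have modulus less than $3+2\sqrt2$, and we find the best bound for each number of strands.
\end{abstract}

\maketitle


\section{Introduction}\label{sec:1}

The Alexander polynomials of knots were characterized by Seifert in \cite{Se}. For knots with a special kind of diagram the corresponding problem is much harder, and a good deal of work has gone into locating the zeros of their polynomials. For alternating knots Hoste conjectured that every zero has real part greater than $-1$. This was disproved by Hirasawa, Ishikawa and Suzuki (\cite{HIS}), and we understand that Ishikawa has announced that these zeros are dense in the plane.

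Our subject is the same problem for {\em positive} links, those with a diagram in which every crossing is positive. Van Buskirk and Cromwell showed that the Conway polynomial of such a link has non-negative coefficients (\cite{VB,Cr}). Consequently the Alexander polynomial of a positive knot has no positive real zero. Much stronger restrictions hold in subclasses. For positive alternating links the zeros lie on the unit circle, and this gives the known alternating case of Stoimenow's conjecture that positive links have log-concave Conway polynomials (see \cite{St,CFHKT}). Dehornoy confined the zeros for Lorenz knots to an annulus depending on the genus and the braid index (\cite{De}). Dunfield and Tiozzo found a large zero-free region for closed positive $3$-braids (\cite{DT}). As far as we know, it has remained open whether positivity itself excludes any region of the plane, or even any zero of a knot polynomial which is not conjugate to a positive real number.

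We show that it does not. A polynomial $f\in\Z[t^{\pm1}]$ divides the Alexander polynomial of some positive knot if and only if $f(1)=\pm1$ and $f$ has no positive real zero. This describes the set of zeros exactly, and shows that it is dense in $\C$. Closed positive braids behave quite differently. We prove that their zeros lie in the annulus $3-2\sqrt2<|t|<3+2\sqrt2$, whatever the number of strands, and we find the smallest such annulus for each number of strands.

Our approach is to imitate a negative crossing by a positive tangle. We use Conway's fractions of tangles (\cite{Co}), starting from the clasp which Jaeger used in \cite{Ja} to represent an edge of a graph. The idea of producing new weights from old ones by series and parallel composition is familiar from work on the Tutte polynomial (see \cite{So,GJ}). Here these compositions are not enough, since the fractions they produce are trapped in a half-plane. We escape from it by placing many tangles between two oppositely oriented, highly twisted cables. The Conway polynomial then approaches a difference of two powers, and these can be made to cancel, much as in the theorem of Beraha, Kahane and Weiss (\cite{BKW}). Finally, the fact that fractions add lets us pass from approximate values to exact ones.

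Section~\ref{sec:2} sets up the calculus of positive tangles. In section~\ref{sec:3} we evaluate the links formed from two cables and deduce that the fractions of positive tangles are dense at every non-real point. Section~\ref{sec:4} contains the imitation of a negative crossing and the determination of the zeros. Positive braids are treated in section~\ref{sec:5}.


\section{Links and tangles}\label{sec:2}

\subsection{The Conway polynomial}
The {\em Conway polynomial} $\nabla(L)\in\Z[z]$ of an oriented link takes the value $1$ on the unknot and satisfies
\[ \nabla(L_+)-\nabla(L_-)=z\,\nabla(L_0), \]
where $L_+$, $L_-$ and $L_0$ have a positive crossing, a negative crossing and the oriented smoothing in one place, and agree elsewhere. It vanishes on split links, is multiplicative under connected sum, and is unchanged when all orientations are reversed. The {\em Alexander polynomial} $\Delta_L(t)$ is obtained by setting $z=t^{1/2}-t^{-1/2}$. We regard it as an element of $\Z[t^{\pm1}]$, up to units, so its zeros are non-zero by convention. Throughout we write
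\[ x=z^2=t-2+t^{-1}. \]
Notice that $x\in[0,\infty)$ if and only if $t\in(0,\infty)$.

The Conway polynomial of a knot lies in $1+x\Z[x]$, and every element of $1+x\Z[x]$ occurs (\cite{Se}). For a link of two components it lies in $z\Z[x]$, and the coefficient of $z$ is the linking number. In general $\nabla(L)$ is either even or odd. If $L$ is positive then its coefficients are non-negative (\cite[Corollary~2.1]{Cr}).

We regard two linear combinations of oriented tangles with the same ends as equal if they give the same Conway polynomial however they are completed to a link diagram.

\subsection{Positive tangles}
Consider oriented tangle diagrams in a square, which enter at the lower left and upper right corners and leave at the other two. Let $I$ be the diagram consisting of two vertical arcs, and $E$ the one consisting of two horizontal arcs. The skein relation reduces any such tangle $T$ to a combination
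\[ T=D(T)\,I+zN(T)\,E. \]
Here $D(T)$ is the Conway polynomial of the link formed by joining the two upper ends and the two lower ends. Likewise $zN(T)$ is that of the link formed by joining the two left ends and the two right ends.

\begin{definition}
The tangle $T$ is {\em admissible} if all of its crossings are positive, it has no closed components, and it connects its ends in the same way as $I$. Its {\em fraction} is $r_T=N(T)/D(T)$.
\end{definition}

If $T$ is admissible then the first of the two links above is a knot and the second has two components. Thus $D(T)\in1+x\Z[x]$, $N(T)\in\Z[x]$ and $r_T\in\Q(x)$. The basic example is the {\em clasp} $H$, obtained from $I$ by adding a full twist with two positive crossings. The skein relation at either crossing gives
\[ H=I+zE, \]
so $r_H=1$. Of course $r_I=0$.

A {\em site} in a link diagram is a small square which meets the diagram in two disjoint, oppositely oriented, parallel arcs. Identifying these with $I$, we may {\em insert} a tangle at the site, after reversing all of its orientations if necessary. This reversal changes neither $D$, $N$ nor the signs of the crossings.

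\begin{lemma}\label{le:ops}
Let $T$ and $T'$ be admissible tangles with fractions $r$ and $r'$.
\begin{enumerate}
\item There is an admissible $U$ with $D(U)=D(T)D(T')$ and $r_U=r+r'$.
\item There is an admissible $U$ with $D(U)=D(T)D(T')(1+xrr')$ and $r_U=r/(1+xrr')$.
\end{enumerate}
Let $L$ be a positive diagram of a two component link, with a site meeting both components, and let $K$ be the knot obtained by inserting $E$ there.
\begin{enumerate}
\setcounter{enumi}{2}
\item There is an admissible $U$ with $D(U)=\nabla(K)$ and $zN(U)=\nabla(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $TT'$ for the result of stacking the tangles vertically. Since $EE$ contains a split circle it is zero, and so $U=TT'$ satisfies (1).

Let $T^*$ be obtained by turning $T$ through a right angle and reversing all orientations. This preserves the signs of the crossings and interchanges $I$ and $E$. The tangle $U=(T^*T')^*$ is admissible and, with the obvious abbreviations,
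\[ U=\big((DE+zNI)(D'I+zN'E)\big)^*=(DD'+xNN')\,I+zND'\,E. \]
This proves (2).

For (3), draw $L$ on the sphere and let $U$ be the part outside the site. It consists of two arcs and its two closures are $L$ and $K$. Identify the outside of the site with a square, preserving the orientation of the sphere, so that the arcs connect their ends as $I$ does. After reversing both arcs if necessary, $U$ is admissible.
\end{proof}

\subsection{The cone of fractions}
Let $A$ be a finite product of copies of $\R$ and $\C$, let $F\subset A$ be a subfield containing $1$, and let $\xi$ be a non-zero element of $F$. We set
\[ \calS(\xi)=\{\,r_T(\xi) \mid T \text{ admissible},\ D(T)(\xi)\neq0\,\}\subset F \]
and let $\calC(\xi)$ be the closure of $\calS(\xi)$ in $A$. By Lemma~\ref{le:ops}, $\calS(\xi)$ contains $0$ and $1$, is closed under addition, and is closed under $(r,r')\mapsto r/(1+\xi rr')$ whenever the denominator is non-zero.

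\begin{lemma}\label{le:cone}
The set $\calC(\xi)$ is a convex cone containing $1$ and $1/\xi$. If $r\in\calC(\xi)$ and $1+\xi r$ is invertible in $A$, then $r/(1+\xi r)\in\calC(\xi)$.
\end{lemma}

\begin{proof}
Let $r\in\calS(\xi)$ be non-zero, and hence invertible, and let $s\geq0$ be real. For all large integers $M$ the element
\[ r_M=\frac{\lfloor sM\rfloor}{1+M\xi r} \]
lies in $\calS(\xi)$, and $r_M\to s/(\xi r)$ as $M\to\infty$. Taking $r=s=1$ gives $1/\xi\in\calC(\xi)$. In general $r/(1+\xi rr_M)\to r/(1+s)$, so $\calC(\xi)$ contains $\lambda r$ for all $0<\lambda\leq1$. Since $\calC(\xi)$ is closed, and closed under addition, it is the closed convex cone generated by $\calS(\xi)$. The last statement follows by approximating $r$ by elements of $\calS(\xi)$.
\end{proof}


\section{Tangles between two cables}\label{sec:3}

In this section $q$ is a complex number with $|q|>1$, and all polynomials are evaluated at $z=q-q^{-1}$. For $j\geq1$ the number $[j]=(q^j-q^{-j})/(q-q^{-1})$ is non-zero, and we set $b_j=[j-1]/[j]$. Then $b_1=0$ and
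\begin{equation}\label{eq:b}
b_{j+1}\big([2]-b_j\big)=1,\qquad b_{j+1}-b_j=\frac{1}{[j][j+1]}.
\end{equation}

\subsection{The symmetrizer}
We recall some standard facts from \cite{Jo,We}. The {\em Hecke algebra} $\calH_j$ is the complex group algebra of the braid group on $j$ upward strands, modulo the relations $\sigma_i-\sigma_i^{-1}=z$. The positive permutation braids $T_w$, $w\in S_j$, form a basis. If $\ell(w)$ denotes the length of $w$, then the {\em symmetrizer}
\[ f_j=\frac{\sum_w q^{\ell(w)}T_w}{\sum_w q^{2\ell(w)}} \]
is an idempotent with $\sigma_if_j=f_j\sigma_i=qf_j$.

The numerator of $f_j$ is that of $f_{j-1}$ multiplied on the right by
\[ 1+q\sigma_{j-1}+q^2\sigma_{j-1}\sigma_{j-2}+\cdots+q^{j-1}\sigma_{j-1}\cdots\sigma_1. \]
Since $f_j=f_jf_{j-1}$, this gives the usual recursion
\begin{equation}\label{eq:rec}
f_j=f_{j-1}\,(a_j+b_j\sigma_{j-1})\,f_{j-1},\qquad a_j=1-qb_j,\qquad j\geq2.
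\end{equation}

As $q$ is not a root of unity, $\calH_j$ is semisimple. Its irreducible representations correspond to Young diagrams with $j$ boxes, and $f_j$ is the central idempotent of the diagram with one row. The full twist $\Omega_j$ acts on each of them as the scalar $q^{2c}$, where $c$ is the sum of the contents of the boxes. We have $2c\leq j(j-1)$, with equality only for the diagram with one row. Since $|q|>1$, it follows that
\begin{equation}\label{eq:lim}
q^{-Mj(j-1)}\,\Omega_j^M\longrightarrow f_j\qquad\text{as } M\to\infty.
\end{equation}

\subsection{A trace formula}
Consider tangles on $2j+1$ strands, of which the left $j$ point upwards and the right $j+1$ point downwards. For $X\in\calH_j$ and $Y\in\calH_{j+1}$, let $X\otimes Y$ consist of $X$ on the left strands and $Y$, turned through an angle $\pi$, on the right strands. Thus the last strands of $X$ and $Y$ are adjacent. We call them the {\em middle} strands. A tangle from section~\ref{sec:2} may be placed on the middle strands, and we keep the same letter for the result.

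Let $\tau_j$ be the linear map which sends a tangle on these $2j+1$ strands to the Conway polynomial of its closure, formed in the same way as the closure of a braid. We set
\[ \Pi_j=f_j\otimes f_{j+1},\qquad e_j=\Pi_jE\,\Pi_j. \]
In a polynomial in $e_j$ we interpret $e_j^0$ as $\Pi_j$.

\begin{proposition}\label{pr:trace}
For every $j\geq1$ and every polynomial $p$,
\[ \tau_j\big(p(e_j)\big)=p(b_{j+1})-p(b_j). \]
\end{proposition}

\begin{proof}
The closure of $\Pi_j$ is a combination of split links, so the formula holds for constants. It remains to consider $e_j^m$ with $m\geq1$.

The tangle $E$ consists of a cap and a cup. Let $Y_j$ be the combination of tangles on $2j-1$ strands obtained from $\Pi_j$ by joining its two middle strands above and below. Cutting the closure of $e_j^m$ between the cap and the cup of each $E$ shows that it is the closure of $Y_j^m$.

If $j=1$ then $\Pi_1=1\otimes(a_2+b_2\sigma_1)$. On joining the middle strands, the first term acquires a split circle and the second becomes a single strand with a kink. So $Y_1$ is $b_2$ times a single strand, and $\tau_1(e_1^m)=b_2^m=b_2^m-b_1^m$.

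Now let $j\geq2$ and expand both symmetrizers in $Y_j$ using (\ref{eq:rec}). Between two copies of $\Pi_{j-1}$ we obtain four terms. The term with no crossing has a split circle and vanishes. Each term with one crossing is the identity with a kink. The term with two crossings is the clasp $H^*=E+zI$ on the new middle strands. Therefore
\[ Y_j=\big(a_jb_{j+1}+a_{j+1}b_j+zb_jb_{j+1}\big)\,\Pi_{j-1}+b_jb_{j+1}\,e_{j-1}=h(e_{j-1}), \]
where
\[ h(y)=b_j+b_{j+1}-b_jb_{j+1}\big([2]-y\big). \]
By (\ref{eq:b}) we have $h(b_j)=b_{j+1}$ and $h(b_{j-1})=b_j$. Induction on $j$ now gives
\[ \tau_j(e_j^m)=\tau_{j-1}\big(h(e_{j-1})^m\big)=b_{j+1}^m-b_j^m. \qedhere \]
\end{proof}

The formula provides a new operation on fractions. For $j,m\geq1$ define
\begin{align*}
P_{j,m}(y)&=(1+b_{j+1}y)^m-(1+b_jy)^m,\\
Q_{j,m}(y)&=b_{j+1}(1+b_{j+1}y)^m-b_j(1+b_jy)^m.
\end{align*}
For the rest of this section we take $A=F=\C$.

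\begin{corollary}\label{co:op}
Let $\xi=z^2$. If $y\in z\,\calC(\xi)$ and $Q_{j,m}(y)\neq0$, then
\[ P_{j,m}(y)/Q_{j,m}(y)\in z\,\calC(\xi). \]
\end{corollary}

\begin{proof}
By continuity we may assume that $y=z\,r_T(\xi)$, where $T$ is admissible and $d=D(T)(\xi)\neq0$. Then $T=d\,(I+yE)$. Put
\[ B_M=\Omega_j^M\otimes\Omega_{j+1}^M,\qquad B_M'=\big(\sigma_1\cdots\sigma_{j-1}\otimes\sigma_1\cdots\sigma_j\big)\,B_M. \]
Let $L_M$ be the closure of $B'_M(TB_M)^m$ and $K_M$ the closure of $B'_M(TB_M)^mE$. The diagram $L_M$ is positive. It has two components, one made from the left strands and one from the right strands, and $K_M$ is obtained by inserting $E$ at a site meeting both. Let $U_M$ be the admissible tangle given by Lemma~\ref{le:ops}(3).

Let $k_M$ be the total number of crossings in $B'_M$ and the $m$ copies of $B_M$. By (\ref{eq:lim}), each of these braids tends to $\Pi_j$ when divided by $q$ to the power of its number of crossings. Since the Conway polynomial is linear in each braid, Proposition~\ref{pr:trace} gives
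\begin{align*}
q^{-k_M}\nabla(L_M)&\longrightarrow d^m\,\tau_j\big((\Pi_j+ye_j)^m\big)=d^mP_{j,m}(y),\\
q^{-k_M}\nabla(K_M)&\longrightarrow d^m\,\tau_j\big((\Pi_j+ye_j)^me_j\big)=d^mQ_{j,m}(y).
\end{align*}
Hence $D(U_M)(\xi)\neq0$ for large $M$, and $z\,r_{U_M}(\xi)\to P_{j,m}(y)/Q_{j,m}(y)$.
\end{proof}

\subsection{Density of the fractions}

\begin{theorem}\label{th:dense}
If $\xi\in\C$ is not real then $\calC(\xi)=\C$.
\end{theorem}

\begin{proof}
Fractions have rational coefficients, so we may assume that $\xi$ lies in the upper half-plane. Choose $z$ with $z^2=\xi$ and $\psi=\arg z\in(0,\pi/2)$. Since $z$ is not purely imaginary, the equation $q-q^{-1}=z$ has a solution $q=\rho e^{i\varphi}$ with $\rho>1$. From
\[ z=(\rho-\rho^{-1})\cos\varphi+i\,(\rho+\rho^{-1})\sin\varphi \]
we see that we may take $0<\varphi<\psi$.

By Lemma~\ref{le:cone}, $z\,\calC(\xi)$ is a convex cone containing $z$ and $1/z$. Its interior therefore contains the open sector
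\[ W=\{\,y\neq0 \mid -\psi<\arg y<\psi\,\}. \]
A convex cone which contains the negative of one of its interior points is the whole plane. So it is enough to find $y\in W$ with $-y\in z\,\calC(\xi)$.

The ratio of consecutive terms of the sequence $i[j][j+1]$ tends to $q^2$, whose argument $2\varphi$ is positive and less than the angle $2\psi$ of $W$. The sequence therefore winds round the origin indefinitely, in steps which are eventually too small to jump over $W$. Fix $j$ with $i[j][j+1]\in W$.

For a large integer $n$ put
\[ \omega=e^{2\pi i/n},\qquad y=\frac{\omega-1}{b_{j+1}-\omega b_j},\qquad \lambda=1+b_{j+1}y,\qquad \mu=1+b_jy, \]
so that $\lambda=\omega\mu$. By (\ref{eq:b}), $ny\to2\pi i[j][j+1]$ as $n\to\infty$. We can therefore fix $n\geq2$ so that $y\in W$ and $\mu\neq0$. Since $\lambda^n=\mu^n$, we have
\[ Q_{j,n-1}(y)=\lambda^n\Big(\frac{b_{j+1}}{\lambda}-\frac{b_j}{\mu}\Big)=\frac{\lambda^{n-1}}{\mu}\,(b_{j+1}-b_j)\neq0 \]
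and
\[ P_{j,n-1}(y)+y\,Q_{j,n-1}(y)=\lambda^n-\mu^n=0. \]
Corollary~\ref{co:op} now gives $-y\in z\,\calC(\xi)$.
\end{proof}

\begin{remark}
In terms of $y=zr$, the first two operations of Lemma~\ref{le:ops} are $y+y'$ and $1/(y^{-1}+y')$. Both preserve the right half-plane. So tangles built from clasps by these two operations alone cannot give Theorem~\ref{th:dense}.
\end{remark}


\section{The zeros for positive knots}\label{sec:4}

\subsection{Imitating a negative crossing}
The clasp with two negative crossings is equal to $I-zE$, so it has fraction $-1$. We now show that this value is attained exactly by an admissible tangle. To do so we must control the fraction at all the conjugates of an algebraic number at once.

\begin{theorem}\label{th:imitate}
Let $g\in\Q[x]$ be irreducible, with no zero in $[0,\infty)$. Then there is an admissible tangle $T$ such that $g$ divides $N(T)+D(T)$ but does not divide $D(T)$.
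\end{theorem}

\begin{proof}
Let $F=\Q[x]/(g)$, let $\xi\in F$ be the class of $x$, and let $d$ be the degree of $g$. We take
\[ A=F\otimes_\Q\R=\prod_v A_v, \]
which has a factor $\R$ for each real zero of $g$ and a factor $\C$ for each conjugate pair of non-real zeros. We write $r_v$ for the component of $r\in A$ in $A_v$, so $\xi_v$ is the corresponding zero of $g$. Put $\calS=\calS(\xi)$ and $\calC=\calC(\xi)$. We have to prove that $-1\in\calS$.

The elements $1/(1+M\xi)$, for $M=0,\ldots,d-1$, lie in $\calS$. They are linearly independent over $\Q$, since clearing the denominators in a non-trivial relation would give a non-zero polynomial of degree less than $d$ vanishing at $\xi$. Hence they span $A$, and the convex cone $\calC$ has non-empty interior.

Fix $v$. We claim that $-1/\xi_v$ is an interior point of the projection of $\calC$ to $A_v$. If $A_v=\R$, then $\xi_v<0$ and the projection contains $[0,\infty)$. If $A_v=\C$, then the projection contains $\calS(\xi_v)$, which is dense by Theorem~\ref{th:dense}. Being convex, the projection is then all of $\C$. This proves the claim.

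A linear surjection maps the interior of a convex set, when it is non-empty, onto the interior of its image. So there is an interior point $r$ of $\calC$ with $1+\xi_vr_v=0$. By moving the other components slightly we may assume that $1+\xi_wr_w\neq0$ for all $w\neq v$. Let $u$ be a non-zero element of the ideal $A_v\subset A$. For small $\eta>0$, Lemma~\ref{le:cone} shows that
\[ \eta\cdot\frac{r+\eta u}{1+\xi(r+\eta u)}\in\calC. \]
As $\eta\to0$, the component of this element in $A_v$ tends to $-1/(\xi_v^2u_v)$ and the other components tend to zero. Since $u$ was arbitrary, $A_v\subset\calC$. This holds for every $v$, and so $\calC=A$.

Thus $\calS$ is dense in $A$, and we can choose $s_0,\ldots,s_d\in\calS$ which are the vertices of a simplex containing $-1$ in its interior. All of these points lie in the rational vector space $F$, so the barycentric coordinates of $-1$ are rational. Hence there are positive integers $m,m_0,\ldots,m_d$ with $\sum m_is_i=-m$. Finally $\calS$ contains $0$ and $1$ and is closed under addition, so
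\[ -1=(m-1)+\sum_i m_is_i\in\calS. \qedhere \]
\end{proof}

\subsection{Determination of the divisors and the zeros}
We can now prove our main result.

\begin{theorem}\label{th:main}
Let $f\in\Z[t^{\pm1}]$ be non-zero.
\begin{enumerate}
\item There is a positive knot $K$ such that $f$ divides $\Delta_K$ if and only if $f(1)=\pm1$ and $f$ has no positive real zero.
\item There is a positive link $L$ with $\Delta_L\neq0$ such that $f$ divides $\Delta_L$ if and only if $f$ has no positive real zero other than $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
A non-zero Conway polynomial of a positive link is even or odd and has non-negative coefficients, so it has no real zero other than $z=0$. Together with $\Delta_K(1)=\pm1$, this shows that the conditions are necessary.

Suppose that $f$ satisfies the conditions in (1). We can write $f(t)f(t^{-1})=G(x)$, where $G\in1+x\Z[x]$ has no zero in $[0,\infty)$. Then $G$ is a product of irreducible polynomials $g\in1+x\Z[x]$. A connected sum of positive knots is positive, so it is enough to find a positive knot whose Conway polynomial is divisible by one such $g$.

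By Seifert's theorem there is a knot diagram $J$ with $\nabla(J)=g$. Suppose that it has $m$ negative crossings. At each of them choose an incoming arc and an adjacent outgoing arc. These two arcs determine a site beside the crossing. Switch the crossing to a positive one and insert at this site the tangle $T$ of Theorem~\ref{th:imitate}. Since $T$ is admissible, the result is a positive diagram of a knot $K$.

Modulo $g$ we have $T\equiv D(T)\,(I-zE)$. Inserting $I$ beside the positive crossing leaves it unchanged. Inserting $E$ turns it into a kink and produces the oriented smoothing. By the skein relation, inserting $I-zE$ therefore restores the negative crossing. It follows that
\[ \nabla(K)\equiv D(T)^m\,\nabla(J)\equiv0\pmod g. \]
As $g$ is primitive, it divides $\nabla(K)$ in $\Z[x]$. This proves (1).

Under the condition in (2), $f(t)f(t^{-1})$ is the product of a non-zero integer $k$, a power of $x$, and primitive irreducible polynomials $g$ with no zero in $[0,\infty)$. We again use connected sums. Joining the left ends and the right ends of $H^{|k|}$ gives a positive link with Conway polynomial $|k|z$, and positive Hopf links supply the power of $x$. For a factor $g$, take $T$ as in Theorem~\ref{th:imitate} and close $TH$ in the same way. This gives a positive link with Conway polynomial $z\big(N(T)+D(T)\big)$, which is divisible by $g$. It is non-zero because the linking number is at least $1$.
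\end{proof}

\begin{corollary}\label{co:zeros}
A complex number $\alpha\neq0,1$ is a zero of the Alexander polynomial of a positive knot if and only if $1/(1-\alpha)$ is an algebraic integer and no Galois conjugate of $\alpha$ is a positive real number. These numbers are dense in $\C$.
\end{corollary}

\begin{proof}
We may assume that $\alpha$ is algebraic. Let $f\in\Z[t]$ be its primitive minimal polynomial, of degree $d$. The primitive minimal polynomial of $1/(1-\alpha)$ is $s^df(1-1/s)$, whose leading coefficient is $f(1)$. So the first statement follows from Theorem~\ref{th:main}.

The non-real elements $\beta$ of $\Z[e^{2\pi i/5}]$ are dense in $\C$. None of them has a real conjugate, because complex conjugation commutes with the Galois group. So all of the numbers $\alpha=1-1/\beta$ occur.
\end{proof}

For example, for every integer $k$ there is a positive knot whose Conway polynomial is divisible by $(1-kz^2)^2+z^4$. The knot in Corollary~\ref{co:zeros} can be taken to be prime, since the prime summands of a positive knot are positive (\cite{Oz}).

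\begin{remark}
Theorem~\ref{th:main} characterizes the divisors of the Alexander polynomials of positive knots, and not the polynomials themselves. In particular it does not decide Stoimenow's log-concavity conjecture. It does show that this conjecture cannot be proved, as it was for positive alternating links, by confining the zeros to a fixed closed proper subset of the plane.
\end{remark}


\section{Positive braids}\label{sec:5}

The links of section~\ref{sec:3} contain two cables running in opposite directions. When all of the strands run in the same direction the zeros are no longer dense. For $n\geq2$ we set
\[ R_n=\Big(\cos\frac{\pi}{n}+\sqrt{1+\cos^2\frac{\pi}{n}}\,\Big)^2. \]
Thus $R_2=1$, $R_3=(3+\sqrt5)/2$ and $R_4=2+\sqrt3$, and $R_n$ increases to $3+2\sqrt2$. The case $n=3$ of the following result should be compared with the zero-free region in \cite{DT}.

\begin{theorem}\label{th:braid}
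If a non-split link $L$ is the closure of a positive braid on $n\geq2$ strands, then every zero of $\Delta_L$ satisfies
\[ R_n^{-1}\leq|t|\leq R_n. \]
The constant $R_n$ is best possible for every $n$, even for knots.
\end{theorem}

\begin{proof}
Let $B_\beta(t)$ be the reduced Burau matrix of a braid $\beta$ with closure $L$. Up to a unit we have (see \cite[Theorem~3.11]{Bi})
\begin{equation}\label{eq:burau}
(1+t+\cdots+t^{n-1})\,\Delta_L(t)=\det\big(1-B_\beta(t)\big).
\end{equation}
Fix $t\neq0$ and a square root $s$ of $t$. After a diagonal change of basis, $\sigma_i$ acts on a vector $(u_1,\ldots,u_{n-1})$ by the replacement
\begin{equation}\label{eq:relax}
u_i\longmapsto -t\,u_i+s\,(u_{i-1}+u_{i+1}),\qquad u_0=u_n=0,
\end{equation}
and it fixes the other coordinates. This is a relaxation step of the kind used in iterative methods for linear equations, and we estimate it in the manner usual there.

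Put $c=\cos(\pi/n)$ and $w_i=\sin(i\pi/n)$, so that $w_{i-1}+w_{i+1}=2cw_i$. We use the norm $\|u\|=\max_i|u_i|/w_i$. The new coordinate in (\ref{eq:relax}) has modulus at most $\kappa w_i\|u\|$, where
\[ \kappa=|t|+2c\,|t|^{1/2}. \]
Notice that $\kappa<1$ precisely when $|t|<R_n^{-1}$. In this case no generator increases the norm. Since $L$ is not split, every generator occurs in $\beta$, so every coordinate is replaced at least once. Hence $\|B_\beta(t)u\|\leq\kappa\|u\|$, and $B_\beta(t)$ has spectral radius less than $1$. By (\ref{eq:burau}), $\Delta_L(t)\neq0$. The upper bound follows from the symmetry of $\Delta_L$ under $t\mapsto t^{-1}$.

It remains to show that the bound is sharp. For $n=2$ the trefoil attains it, so let $n\geq3$ and fix $t_0\in(-1,-R_n^{-1})$. Consider the braids
\[ \beta_k=\prod_{i\text{ even}}\sigma_i^k\;\prod_{i\text{ odd}}\sigma_i^k. \]
At $t=t_0$, as $k\to\infty$, the action of $\sigma_i^k$ tends to the replacement
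\[ u_i\longmapsto\frac{s}{1+t_0}\,(u_{i-1}+u_{i+1}). \]
Put $\nu=2cs/(1+t_0)$. Then $|\nu|=2c|t_0|^{1/2}/(1-|t_0|)>1$. Take $u_i=w_i$ for odd $i$ and $u_i=\nu w_i$ for even $i$. Replacing first the odd coordinates and then the even ones multiplies $u$ by $\nu^2$. We can therefore fix an odd $k$ such that $B(t)=B_{\beta_k}(t)$ has spectral radius greater than $1$ at $t_0$.

By the first part of the proof the spectral radius is less than $1$ for small $t$. So for some $t_1\in(t_0,0)$ the matrix $B(t_1)$ has an eigenvalue $\lambda_1$ of modulus $1$. The polynomial $\det(\lambda_1-B(t))$ vanishes at $t_1$, but not for small $t$. By Hurwitz's theorem, $\det(\lambda-B(t))$ has a zero with $0<|t|<|t_0|$ whenever $\lambda$ is close enough to $\lambda_1$. Choose such a $\lambda$ which is a root of unity of prime order $p>n$. Then $B(t)^p$ has the eigenvalue $1$ at this zero $t$, and by (\ref{eq:burau}) the Alexander polynomial of the closure of $\beta_k^p$ vanishes there. Since $k$ is odd, $\beta_k$ permutes the strands in a single $n$-cycle, so this closure is a knot. Letting $t_0$ tend to $-R_n^{-1}$ completes the proof.
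\end{proof}

\begin{corollary}
Every zero of the Alexander polynomial of a non-split closed positive braid satisfies $3-2\sqrt2<|t|<3+2\sqrt2$, and neither constant can be improved.
\end{corollary}


\begin{thebibliography}{99}

\bibitem{BKW} S. Beraha, J. Kahane and N. J. Weiss, Limits of zeroes of recursively defined polynomials, Proc. Nat. Acad. Sci. U.S.A. {\bf 72} (1975), 4209.

\bibitem{Bi} J. S. Birman, Braids, links, and mapping class groups, Annals of Mathematics Studies {\bf 82}, Princeton University Press, 1974.

\bibitem{CFHKT} D. Cimasoni, L. Ferretti, M. Harper, B.-M. Kohli and G. Tahar, On the Fox, Stoimenow and Hirasawa-Murasugi conjectures, preprint, {\tt arXiv:2612.39215}.

\bibitem{Co} J. H. Conway, An enumeration of knots and links, and some of their algebraic properties, Computational Problems in Abstract Algebra (Oxford, 1967), 329--358, Pergamon, Oxford, 1970.

\bibitem{Cr} P. R. Cromwell, Homogeneous links, J. London Math. Soc. (2) {\bf 39} (1989), 535--552.

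\bibitem{De} P. Dehornoy, On the zeroes of the Alexander polynomial of a Lorenz knot, Ann. Inst. Fourier (Grenoble) {\bf 65} (2015), 509--548.

\bibitem{DT} N. M. Dunfield and G. Tiozzo, Roots of Alexander polynomials of random positive 3-braids, preprint, {\tt arXiv:2402.06771}.

\bibitem{GJ} L. A. Goldberg and M. Jerrum, The complexity of computing the sign of the Tutte polynomial, SIAM J. Comput. {\bf 43} (2014), 1921--1952.

\bibitem{HIS} M. Hirasawa, K. Ishikawa and M. Suzuki, Alternating knots with Alexander polynomials having unexpected zeros, Topology Appl. {\bf 253} (2019), 48--56.

\bibitem{Ja} F. Jaeger, Tutte polynomials and link polynomials, Proc. Amer. Math. Soc. {\bf 103} (1988), 647--654.

\bibitem{Jo} V. F. R. Jones, Hecke algebra representations of braid groups and link polynomials, Ann. of Math. (2) {\bf 126} (1987), 335--388.

\bibitem{Oz} M. Ozawa, Closed incompressible surfaces in the complements of positive knots, Comment. Math. Helv. {\bf 77} (2002), 235--243.

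\bibitem{Se} H. Seifert, \"Uber das Geschlecht von Knoten, Math. Ann. {\bf 110} (1935), 571--592.

\bibitem{So} A. D. Sokal, Chromatic roots are dense in the whole complex plane, Combin. Probab. Comput. {\bf 13} (2004), 221--261.

\bibitem{St} A. Stoimenow, Newton-like polynomials of links, Enseign. Math. (2) {\bf 51} (2005), 211--230.

\bibitem{VB} J. M. Van Buskirk, Positive knots have positive Conway polynomials, Knot Theory and Manifolds (Vancouver, 1983), 146--159, Lecture Notes in Math. {\bf 1144}, Springer, Berlin, 1985.

\bibitem{We} H. Wenzl, Hecke algebras of type $A_n$ and subfactors, Invent. Math. {\bf 92} (1988), 349--383.

\end{thebibliography}

\end{document}
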